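# The sharp rate in the online Bernstein–von Mises theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Online variational Bayes processes a stream in mini-batches and replaces each updated posterior by its Kullback–Leibler projection onto the normal family. We determine how far the result is from the full posterior after $t$ mini-batches of size $n$ in dimension $p$. For the regular models of Lee, Choi and Chae, the total variation error is at most of order $p\sqrt{\log t/(nt)}$ once $n$ exceeds a constant multiple of $p$. The previous bound was of order $\sqrt{p^3/n}$ and did not decrease with $t$. A lower bound shows that the new rate cannot be improved over this class. For logistic regression with sub-Gaussian design we remove the condition on the mini-batch size: the online Bernstein–von Mises theorem holds whenever $nt\gg p^2$, uniformly in $n\ge1$ and without a warm start. In particular, it holds for $n=1$, where it had been conjectured to fail.

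## 1. Introduction

A statistician who cannot store a data stream must summarize it as it arrives. Bayes' formula suggests using the current posterior as the summary, but outside conjugate models this distribution has to be approximated after every update. The approximation errors then enter all later priors, and the question is how they accumulate.

We study the standard Gaussian variational scheme. Starting from a normal prior $\Pi_0$ on $\mathbb R^p$, set
$$
d\widetilde\Pi_t\propto e^{L_t}\,d\Pi_{t-1},\qquad \Pi_t=\operatorname*{argmin}_{Q\text{ normal}}\mathrm{KL}(Q;\widetilde\Pi_t), \tag{1.1}
$$
where $L_t$ is the log-likelihood of the $t$-th mini-batch of $n$ observations. Let $\mathrm{TV}_t$ be the total variation distance between $\Pi_t$ and the full posterior, which is proportional to $e^{L_1+\dots+L_t}d\Pi_0$.

Lee, Choi and Chae (2026), cited below as LCC, proved an online Bernstein–von Mises (BvM) theorem for (1.1). For $T$ mini-batches, put $p_*=p\vee\log n\vee\log T$. They showed that, with probability at least $1-3/n$,
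$$
\max_{t\le T}\mathrm{TV}_t\lesssim M_n^2\,(p_*^3/n)^{1/2}\qquad\text{if}\qquad n\ge C(\log^2T\vee M_n^2)\,p_*^2, \tag{1.2}
$$
where $M_n>1$ controls the tails of the score. They suggested that $p_*^3$ might be reducible to $p_*^2$. They also conjectured that the theorem fails when $n=1$.

This paper contains three results.

1. **Upper bound** (Theorem 7). If $n\ge Cp$, then at any fixed confidence level
$$
\mathrm{TV}_t\lesssim p\sqrt{\frac{\log (et)}{nt}}. \tag{1.3}
$$
The assumptions are weaker than those of (1.2) and do not involve $T$ or $M_n$. A version with exponential probability holds for all $t$ simultaneously.
2. **Lower bound** (Theorem 9). There are models in the same class for which (1.3) is attained up to a universal constant. Neither the factor $p$ nor the factor $\sqrt{\log t}$ can be reduced.
3. **All mini-batch sizes** (Theorem 2). In logistic regression, $\mathrm{TV}_t\lesssim(p+p^{3/4}\sqrt{\log t})/\sqrt{nt}$ for every $n\ge1$, with a constant independent of $n$, $p$ and $t$. This covers the Bernoulli model that was the evidence for the conjecture, so the conjecture is false in that model.

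Adding up the norms of the one-step errors would give $\log t$ in place of $\sqrt{\log t}$ in (1.3). The improvement comes from a cancellation. The leading one-step error compares the squared estimation error with the variational covariance, and these agree in expectation by the information identity.

Section 2 gives the setup, and Section 3 outlines the argument and states the result for logistic regression. Sections 4–6 develop the three ingredients of the proof. Section 7 contains the main theorems and Section 8 concludes. Proofs are in the appendices.

### 1.1 Related works

**Frequentist methods.** The recursion behind (1.1) resembles a stochastic Newton method. Bercu, Godichon-Baggioni and Portier (2020) analyzed a truncated Newton algorithm for logistic regression, and we follow them in using the population risk as a Lyapunov function. De Vilmarest and Wintenberger (2021) separated the analysis of a Kalman recursion into a global phase and a local phase, as we do in Appendix E. The leave-one-out bound in that appendix is the stability argument of Bousquet and Elisseeff (2002).

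**Bayesian methods.** The stationarity equations for (1.1) appear in Lambert, Bonnabel and Bach (2022), and the convexity of the variational objective in Challis and Barber (2013). For a single batch, Katsevich and Rigollet (2024) obtained the rate $p/\sqrt n$. They also showed that the stationarity equations make the variational mean much more accurate than the posterior mode. Our comparison with the full posterior uses a logarithmic Sobolev inequality on a ball, following Kasprzak, Giordano and Broderick (2025).

The closest work after LCC is Lee, Choi, Kim and Chae (2026). They prove a BvM theorem with $n=1$ for a different algorithm, which uses an explicit Newton update after a batch warm start on at least order $p\log p$ observations. Ohn (2026) studies the predictive regret of approximate posteriors. Neither paper determines the total variation error of (1.1).

### 1.2 Notations

We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix or tensor. The Frobenius and nuclear norms are $\|\cdot\|_F$ and $\|\cdot\|_*$, and $d_V$ is the total variation distance. For a tensor $\mathcal T$ of order three, a matrix $S$ and a vector $v$, let $\mathcal T[S]_j=\sum_{k,l}\mathcal T_{jkl}S_{kl}$ and $\mathcal T[v]_{jk}=\sum_l\mathcal T_{jkl}v_l$. Then
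$$
\|\mathcal T[S]\|\le\|\mathcal T\|\,\|S\|_*,\qquad \|\mathcal T\|_F\le p\|\mathcal T\|.
$$
Unless stated otherwise, $c$, $C$ and the constants in $\lesssim$ and $O(\cdot)$ depend only on the constant $K$ of the assumptions. We put $\Psi(a)=2\Phi(a/2)-1$, where $\Phi$ is the standard normal distribution function. This is the total variation distance between two normal laws with a common covariance whose means are at Mahalanobis distance $a$. The function $\Psi$ is $1$-Lipschitz and $\Psi(a)\asymp1\wedge a$.

## 2. Preliminaries

### 2.1 Setup for online learning

The observations are independent, not necessarily identically distributed, and generated under $\theta_0\in\mathbb R^p$. Put $N_t=nt$ and $I_t=\{N_{t-1}+1,\dots,N_t\}$. We take the stream to be infinite, since a finite stream can be continued by independent copies of its last mini-batch. Write $\Pi_t=\mathcal N(\mu_t,\Omega_t^{-1})$ and $\delta_t=\mu_t-\theta_0$.

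### 2.2 Definitions

Let $\xi_t=\nabla L_t(\theta_0)$, and define $A_t$ by
$$
L_t(\theta_0+u)-L_t(\theta_0)=\langle\xi_t,u\rangle-A_t(u).
$$
Set
$$
F_t=\mathbb E\nabla^2A_t(0),\qquad \mathcal T_t=\mathbb E\nabla^3A_t(0),\qquad \kappa=\sup_t\|\mathcal T_t\|_F/n,
$$
$$
G_t=\sum_{s\le t}F_s,\qquad W_t=\sum_{s\le t}\xi_s,\qquad z_t=G_t^{-1}W_t .
$$
With $\mathbb E_u$ denoting integration over $u\sim\mathcal N(\delta,\Omega^{-1})$ only, let
$$
H_t(\delta,\Omega)=\mathbb E_u\nabla^2A_t(u),\qquad r_t(\delta,\Omega)=H_t(\delta,\Omega)\,\delta-\mathbb E_u\nabla A_t(u).
$$
The values at $(\delta_t,\Omega_t)$ are denoted by $H_t$ and $r_t$. The *accumulated error* is $R_t=\sum_{s\le t}r_s$.

**Lemma 1.** *Suppose that $A_t$ is convex and $C^3$, and that its third derivative grows at most exponentially. Then (1.1) has a unique solution, and $(\delta_t,\Omega_t)$ is the only solution with $\Omega\succ0$ of*
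$$
\Omega=\Omega_{t-1}+H_t(\delta,\Omega),\qquad \Omega\delta=\Omega_{t-1}\delta_{t-1}+\xi_t+r_t(\delta,\Omega). \tag{2.1}
$$
*In particular,*
$$
\Omega_t\delta_t=\Omega_0\delta_0+W_t+R_t. \tag{2.2}
$$

### 2.3 Smoothness conditions

Fix $K\ge1$ and a confidence parameter $x\ge1$. Define
$$
\ell_t=\log(et),\qquad p_t=p+x+\log\ell_t,\qquad \rho_t=(p_t/N_t)^{1/2}.
$$

**(B0)** The densities have a common support. Each $L_t$ is concave and $C^4$, and $A_t$ is non-random.

**(B1)** For all $t$ and $\|u\|\le1/2$,
$$
K^{-1}nI\preceq\nabla^2A_t(u)\preceq KnI,\qquad \|\nabla^3A_t(u)\|\vee\|\nabla^4A_t(u)\|\le Kn .
$$
For $\|u\|>1/2$, we have $\|\nabla^3A_t(u)\|\le\exp\{n\|u\|/(128K)\}$.

**(B2)** $\|\Omega_0\|\vee\|\Omega_0\delta_0\|\le K\sqrt{np_1}$.

**(B3)** $n\ge Cp_1=C(p+x)$ for a sufficiently large $C=C(K)$.

The stochastic linearity assumed by LCC makes $A_t$ non-random. No separate tail assumption on the score is needed. Indeed, likelihood ratios have mean one, so
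$$
\log\mathbb Ee^{\langle\xi_t,u\rangle}=A_t(u). \tag{2.3}
$$
Thus $\xi_t$ is centered, has covariance $F_t$, and has fourth cumulant $\nabla^4A_t(0)$. We will often use
$$
p_t\le p_1\ell_t,\qquad \rho_t^2\le\frac{p_1}{n}\frac{\ell_t}{t}\le\frac{p_1}n,\qquad \sum_{s\le t}n\rho_s\le2N_t\rho_t,\qquad \sum_{s\le t}n\rho_s^2\le p_t\ell_t. \tag{2.4}
$$

## 3. High-level overview

### 3.1 Proof framework

If $R_t$ is deleted from (2.2), the resulting normal law is within $O(p_t/\sqrt{N_t})$ of the full posterior. Hence $\mathrm{TV}_t$ equals $\Psi(\|\Omega_t^{-1/2}R_t\|)$ up to an error of that order, which gives upper and lower bounds at once.

A Taylor expansion shows that $r_t\approx\frac12\mathcal T_t[\delta_t\delta_t^\top-\Omega_t^{-1}]$. Since $\delta_t\approx z_t$ and $\Omega_t\approx G_t$, we compare $R_t$ with
$$
Q_t=\frac12\sum_{s\le t}\mathcal T_s\big[z_sz_s^\top-G_s^{-1}\big].
$$
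The $s$-th term may have norm of order $p/s$, but it has mean zero because $\operatorname{Cov}(z_s)=G_s^{-1}$. Up to an error of order $p$, the sum is a martingale of size $\kappa\sqrt{\log t}$.

### 3.2 Example: logistic regression under random design

When $n<p$, the Hessian of a logistic mini-batch is singular and (B1) fails. The argument above can still be carried out, after a global analysis of the early updates. Let $b(s)=\log(1+e^s)$.

**(LR)** The pairs $(X_i,Y_i)$ are i.i.d., with $Y_i\mid X_i\sim\mathrm{Bernoulli}(b'(X_i^\top\theta_0))$. For every unit vector $v$,
$$
\mathbb E\exp\{(X_i^\top v)^2/K^2\}\le2,\qquad \mathbb E(X_i^\top v)^2\ge1/K .
$$
Also $\|\theta_0\|\vee\|\mu_0\|\le K$ and $K^{-1}pI\preceq\Omega_0\preceq KpI$.

The condition on $\Omega_0$ keeps the prior variance of the linear predictor of order one. The prior mean need not be close to $\theta_0$. For fixed $p$, every normal prior satisfies the condition for some $K$.

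**Theorem 2.** *Suppose that (LR) holds, and let $n,p,t\ge1$ be arbitrary.*

*(a) We have $\kappa\lesssim p^{3/4}$. If $X_i\sim\mathcal N(0,I)$, then $\kappa\lesssim p^{1/2}$.*

*(b) For every $\varepsilon\in(0,1)$ there is $C=C(K,\varepsilon)$ such that*
$$
\mathbb P\Big(\mathrm{TV}_t\le C\,\frac{p+\kappa\sqrt{\log t}}{\sqrt{nt}}\Big)\ge1-\varepsilon .
$$

*(c) There are $c,C>0$, depending only on $K$, such that*
$$
\mathbb P\Big(\mathrm{TV}_t\ge c\Big\{1\wedge\kappa\sqrt{\frac{\log t}{nt}}\Big\}-\frac{Cp}{\sqrt{nt}}\Big)\ge c .
$$

By (a) and (b), $\mathrm{TV}_t\to0$ in probability whenever $N_t/p^2\to\infty$, whatever the mini-batch size. Under Gaussian design, the batch rate $p/\sqrt{N_t}$ is retained as long as $\log t\lesssim p$.

The choice $p=n=1$, $X_i\equiv1$, $\theta_0=0$ and $\Pi_0=\mathcal N(0,9)$ is the experiment of LCC, and there $\mathrm{TV}_t=O_P(t^{-1/2})$. Our statement concerns the exact projection (1.1), whereas their simulation approximated it by Monte Carlo integration and gradient ascent.

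## 4. Analysis of the accumulated error

Define tensors $\mathcal B_s$ and a martingale $M_t$ by
$$
\mathcal B_s[S]=\sum_{j\ge s}\mathcal T_j[G_j^{-1}SG_j^{-1}],\qquad M_t=\sum_{s=2}^t\mathcal B_s[\xi_sW_{s-1}^\top].
$$

**Lemma 3.** *Suppose that the $\xi_t$ are independent and centered with covariances $F_t$. Suppose also that $K^{-1}nI\preceq F_t\preceq KnI$, that $\|\mathcal T_t\|\le Kn$, and that $\|\langle v,\xi_t\rangle\|_{L^4}\le K\sqrt n$ for unit $v$. Then*
$$
\|Q_t-M_t\|_{L^2}\lesssim p,\qquad \|M_t\|_{L^4}\lesssim\kappa\sqrt{\log t}.
$$
*If $F_t$ and $\mathcal T_t$ do not depend on $t$, then also $\mathbb P(\|M_t\|\ge c\kappa\sqrt{\log t})\ge c$.*

After enlarging $K$, the hypotheses hold under (B0)–(B1) by (2.3), and they hold under (LR).

**Lemma 4.** *Suppose that (B0), (B1) and (B3) hold. There is an event $\mathcal E$ with $\mathbb P(\mathcal E)\ge1-e^{-x}$ on which, for all $t\ge1$,*
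$$
\|W_t\|\le C_0N_t\rho_t,\qquad \|Q_t\|\lesssim p_t\big\{\sqrt{\ell_t}+\log(x\wedge t)\big\},
$$
*where $C_0=C_0(K)$.*

## 5. Variational approximation

The next result needs only $n\gtrsim p$. It works directly with (2.1) and does not require any intermediate posterior to be close to a normal law.

**Proposition 5.** *Suppose that (B0)–(B3) hold. On $\mathcal E$, for all $t\ge1$,*
$$
\Omega_t\asymp N_tI,\qquad \|\delta_t\|\lesssim\rho_t,\qquad \|\Omega_t-G_t\|\lesssim N_t\rho_t,\qquad \|R_t-Q_t\|\lesssim p_1 .
$$

## 6. Normal approximation of the full posterior

**Lemma 6.** *Let $f$ be convex and $C^2$, and let $\pi\propto e^{-f}$ be a probability density on $\mathbb R^p$. Let $N\ge1$, $\rho^2\ge p/N$ and $\Omega\succeq K^{-1}NI$. Suppose that*
$$
\|\nabla f(0)\|\le KN\rho,\qquad \|\nabla^2f(u)-\Omega\|\le KN(\rho+\|u\|)\quad\text{for }\|u\|\le1/2 .
$$
*Then $d_V\big(\pi,\mathcal N(-\Omega^{-1}\nabla f(0),\Omega^{-1})\big)\lesssim\sqrt N\rho^2$.*

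In the coordinate $u=\theta-\theta_0$, the full posterior corresponds to
$$
f_t(u)=\sum_{s\le t}A_s(u)-\langle W_t,u\rangle+\tfrac12(u-\delta_0)^\top\Omega_0(u-\delta_0).
$$
By (2.2), $-\nabla f_t(0)=\Omega_t\delta_t-R_t$. So whenever Lemma 6 applies to $f_t$ with $\Omega=\Omega_t$ and $N=N_t$, the triangle inequality gives
$$
\big|\mathrm{TV}_t-\Psi(\|\Omega_t^{-1/2}R_t\|)\big|\lesssim\sqrt{N_t}\,\rho^2. \tag{6.1}
$$

## 7. Online Bernstein–von Mises theorem

Let $\widehat\theta_t$ be the maximum likelihood estimator based on the first $t$ mini-batches.

**Theorem 7 (Online Bernstein–von Mises theorem).** *Suppose that (B0)–(B3) hold. On the event $\mathcal E$, which has probability at least $1-e^{-x}$, for all $t\ge1$,*
$$
\mathrm{TV}_t\lesssim\frac{p_t\{\sqrt{\log(et)}+\log(x\wedge t)\}}{\sqrt{nt}}. \tag{7.1}
$$
*Moreover, for every $t$,*
$$
\big\{\mathbb E(\mathrm{TV}_t^2\,\mathbf 1_{\mathcal E})\big\}^{1/2}\lesssim\frac{p_t+\kappa\sqrt{\log t}}{\sqrt{nt}}. \tag{7.2}
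$$
*Both bounds also hold for $d_V(\Pi_t,\mathcal N(\widehat\theta_t,G_t^{-1}))$ after adding $\|\Omega_0\delta_0\|/\sqrt{nt}$ to the right-hand side.*

Since $\kappa\le Kp$ and $\log\ell_t\le2\sqrt{\ell_t}$, (7.2) with fixed $x$ gives (1.3).

For i.i.d. observations the bound is better still. Let $\zeta$ and $\zeta'$ be the scores of two observations. By (2.3) and (B1), the one-dimensional projections of $\zeta$ are uniformly sub-exponential. Hence
$$
\kappa^2=\mathbb E\langle\zeta,\zeta'\rangle^3\lesssim\mathbb E\|\zeta'\|^3\lesssim p^{3/2}.
$$
The online BvM theorem then needs only $n\gtrsim p$ and $nt\gg p^2$.

**Corollary 8.** *Consider a stochastically linear model with common support that satisfies conditions (A0), (A2), (S) and (P) of LCC. With probability at least $1-1/n$, for all $t\le T$,*
$$
\mathrm{TV}_t\lesssim\frac{p_*}{\sqrt{nt}}\min\Big\{\log(et),\ \sqrt{\log(et)}+\log\log(nT)\Big\}\lesssim\Big(\frac{p_*^2}{n}\Big)^{1/2}.
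$$

The last bound is the improvement of (1.2) that LCC anticipated, with the factor $M_n^2$ removed as well.

**Theorem 9 (Lower bound).** *(a) Suppose that (B0)–(B3) hold with $x$ equal to a sufficiently large constant $x_0(K)$, and that $F_t$ and $\mathcal T_t$ do not depend on $t$. Then, for every $t$,*
$$
\mathbb P\Big(\mathrm{TV}_t\ge c\Big\{1\wedge\kappa\sqrt{\frac{\log t}{nt}}\Big\}-\frac{Cp_t}{\sqrt{nt}}\Big)\ge c .
$$

*(b) There are universal constants $K,c,C>0$ with the following property. For all $p\ge1$ and $n\ge Cp^4$, some model and prior satisfy (B0)–(B3) and*
$$
\mathbb P\Big(\mathrm{TV}_t\ge c\,p\sqrt{\frac{\log t}{nt}}\Big)\ge c\qquad\text{for every }t\ge C .
$$

The model in (b) has identically distributed mini-batches, but the observations within a mini-batch are not identically distributed. The bound $\kappa\lesssim p^{3/4}$ above shows that this is unavoidable.

## 8. Discussion

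The cancellation in Section 3.1 comes from averaging over the variational distribution. For the online Laplace approximation, Appendix C applies with $\mathbb E_u$ replaced by evaluation at the mode, and $Q_t$ acquires the extra term $\frac12\sum_{s\le t}\mathcal T_s[G_s^{-1}]$. If $F_t\equiv F$ and $\mathcal T_t\equiv\mathcal T$, this term equals $\frac12\mathcal T[F^{-1}]\sum_{s\le t}s^{-1}$. For fixed $p$ and $\mathcal T[F^{-1}]\neq0$, the Laplace error on $\mathcal E$ is therefore of order $\log t/\sqrt{nt}$ as $t\to\infty$. Over long streams, the variational update is the more accurate of the two.

Two questions remain open. First, we treat $n\ll p$ only for logistic regression, where the guarantee is for each $t$ separately. Other models would need a global condition that controls the early iterates. Second, Theorem 9(b) establishes sharpness over the class, and we do not claim that the term $p/\sqrt{nt}$ is sharp in every individual model.

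## Appendix A. Proof for Section 2

**Proof of Lemma 1.** Parametrize a normal law by $\delta$ and its covariance square root $B\succ0$, and let $Z\sim\mathcal N(0,I)$. Up to a constant, the objective in (1.1) is
$$
\mathcal J(\delta,B)=\mathbb E_ZA_t(\delta+BZ)-\langle\xi_t,\delta\rangle+\tfrac12\|\Omega_{t-1}^{1/2}(\delta-\delta_{t-1})\|^2+\tfrac12\operatorname{tr}(\Omega_{t-1}B^2)-\log\det B. \tag{A.1}
$$
This function is differentiable and strongly convex. It tends to infinity at infinity and as $B$ becomes singular. Hence it has exactly one stationary point, which is its minimizer.

Stationarity in $\delta$ reads $\Omega_{t-1}(\delta-\delta_{t-1})=\xi_t-\mathbb E_u\nabla A_t(u)$. By Gaussian integration by parts, stationarity in $B$ reads $SB+BS=0$, where $S=H_t(\delta,B^{-2})+\Omega_{t-1}-B^{-2}$. Since $B\succ0$, this is equivalent to $S=0$. The two conditions together are (2.1), and summing over $t$ gives (2.2). ∎

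## Appendix B. Proofs for Section 4

Since $\sum_{j\ge s}n/N_j^2\le2/N_s$, we have
$$
\|\mathcal B_s\|\lesssim1/N_s,\qquad \|\mathcal B_s\|_F\lesssim\kappa/N_s .
$$
Also $2Q_t=\sum_{s\le t}(\mathcal B_s-\mathcal B_{s+1})[W_sW_s^\top-G_s]$. Summation by parts gives
$$
Q_t=M_t+\frac12\sum_{s\le t}\mathcal B_s[\xi_s\xi_s^\top-F_s]-\frac12\mathcal B_{t+1}[W_tW_t^\top-G_t]. \tag{B.1}
$$

**Proof of Lemma 3.** By independence, $\|\langle v,W_s\rangle\|_{L^4}\lesssim\sqrt{N_s}$ for unit $v$. For any matrix $B$, the singular value decomposition and Minkowski's inequality then give
$$
\|B\xi_s\|_{L^4}\lesssim\sqrt n\,\|B\|_F,\qquad \|BW_s\|_{L^4}\lesssim\sqrt{N_s}\,\|B\|_F. \tag{B.2}
$$
The summands of the middle term in (B.1) are independent and centered, and the $s$-th has $L^2$ norm $\lesssim p/s$. The last term has $L^2$ norm $\lesssim p$. This proves the first claim.

Apply (B.2) first conditionally on $W_{s-1}$, and then to $W_{s-1}$. This gives
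$$
\|\mathcal B_s[\xi_sW_{s-1}^\top]\|_{L^4}\lesssim\sqrt{nN_s}\,\|\mathcal B_s\|_F\lesssim\kappa/\sqrt s .
$$
Burkholder's inequality in Hilbert space yields $\|M_t\|_{L^4}^2\lesssim\sum_{s=2}^t\kappa^2/s\le\kappa^2\log t$.

If $F_t\equiv F$ and $\mathcal T_t\equiv\mathcal T$, then $\mathcal B_s[S]=\beta_s\mathcal T[F^{-1}SF^{-1}]$ with $\beta_s=\sum_{j\ge s}j^{-2}\ge1/s$. By orthogonality of the increments,
$$
\mathbb E\|M_t\|^2\gtrsim\kappa^2\sum_{s=2}^t\beta_s^2(s-1)\gtrsim\kappa^2\log t .
$$
The Paley–Zygmund inequality gives the last claim. ∎

**Proof of Lemma 4.** By (2.3) and (B1),
$$
\mathbb Ee^{\langle\xi_s,v\rangle}\le e^{Kn\|v\|^2/2}\qquad\text{for }\|v\|\le1/2. \tag{B.3}
$$
Fix a $1/2$-net of the unit sphere with at most $5^p$ points. If $y$ is a large universal constant, then
$$
\sum_{k\ge0}5^p\exp(-y\,p_{2^k})\le e^{-x}/3. \tag{B.4}
$$
Each of $p_t$, $\ell_t$ and $N_t$ varies by at most a constant factor on a dyadic range. It therefore suffices to bound maxima over $t\le t'$ for $t'=2^k$.

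**Step 1: $W_t$.** For unit $v$ and $\lambda=\rho_{t'}\le1/2$, the process $\exp\{\lambda\langle v,W_t\rangle-KN_t\lambda^2/2\}$ is a supermartingale. Ville's inequality gives
$$
\mathbb P\Big(\max_{t\le t'}\langle v,W_t\rangle\ge(y+K)N_{t'}\rho_{t'}\Big)\le e^{-yp_{t'}}.
$$
By (B.4), the bound on $W_t$ holds for all $t$ outside probability $e^{-x}/3$. On that event the last term of (B.1) is $O(p_t)$.

**Step 2: $M_t$.** Multiply the $s$-th increment of $M_t$ by the predictable indicator of $\|W_{s-1}\|\le C_0N_s\rho_s$. This does not change $M_t$ on the event of Step 1. Along a unit vector $v$, the modified increment is $\langle\xi_s,v_s\rangle$, where $v_s$ is predictable and $\|v_s\|\lesssim\rho_s$.

Take $\lambda=\ell_{t'}^{-1/2}$. By (B3) we have $\lambda\|v_s\|\le1/2$, and by (2.4) we have $\sum_{s\le t'}n\lambda^2\|v_s\|^2\lesssim p_{t'}$. Now (B.3), Ville's inequality and (B.4) give $\|M_t\|\lesssim p_t\sqrt{\ell_t}$ for all $t$, outside a further probability $e^{-x}/3$.

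**Step 3: the middle term of (B.1).** By (B.3) and the net,
$$
\mathbb P\big(\|\xi_s\|>C(\sqrt{ny}+y)\big)\le e^{-y}\qquad\text{for }y\ge p .
$$
Take $y=y_s=p_1+2\log s+3$. Then $y_s\lesssim p_1(1\vee s/x)^{1/8}$. Since $p_1\le n$, the event
$$
\mathcal A_s=\{\|\xi_s\|^2\le Cnp_1(1\vee s/x)^{1/4}\}
$$
fails with probability at most $e^{-y_s}$. Hence all $\mathcal A_s$ hold outside probability $e^{-x}/6$. The terms with $s\le x$ then contribute at most $Cp_1\{1+\log(x\wedge t)\}$.

For $s>x$, replace $\xi_s\xi_s^\top$ by $\xi_s\xi_s^\top\mathbf 1_{\mathcal A_s}$ and recenter. By the Cauchy–Schwarz inequality and (B.2), recentering changes the sum by at most $C\sum_sp\,e^{-y_s/2}/s\lesssim p$. The recentered terms are independent and bounded in norm by $b_s=Cp_1(s/x)^{1/4}/s$, and $\sum_{s>x}b_s^2\lesssim p_1^2/x$.

By Theorem 3.5 of Pinelis (1994), a Hilbert-space martingale with increments bounded by $b_s$ ever reaches norm $a$ with probability at most $2\exp\{-a^2/(2\sum_sb_s^2)\}$. So all partial sums are $O(p_1)$ outside probability $e^{-x}/6$. Combining the three steps proves the lemma. ∎

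## Appendix C. Proof for Section 5

**Proof of Proposition 5.**

**Step 1: Gaussian averages.** Let $\Omega\succeq nI/(2K)$, and suppose that $\nu^2:=\|\delta\|^2+\operatorname{tr}\Omega^{-1}\le1/36$. We claim that
$$
\|H_t(\delta,\Omega)-F_t\|\lesssim n\nu,\qquad \big\|r_t(\delta,\Omega)-\tfrac12\mathcal T_t[\delta\delta^\top-\Omega^{-1}]\big\|\lesssim n\nu^3. \tag{C.1}
$$
In particular, $\|r_t(\delta,\Omega)\|\lesssim n\nu^2$.

Put $w(u)=1+e^{n\|u\|/(128K)}\mathbf 1\{\|u\|>1/2\}$. Use the fourth derivative when $\|u\|\le1/2$ and the third derivative otherwise. Then (B1) gives
$$
\|\nabla^2A_t(u)-F_t-\mathcal T_t[u]\|\le4Kn\|u\|^2w(u).
$$
Integrating along the ray from $0$ to $u$ gives
$$
\|\nabla A_t(u)-F_tu-\tfrac12\mathcal T_t[uu^\top]\|\le4Kn\|u\|^3w(u).
$$
By Gaussian concentration, for $a\ge1/2$,
$$
\mathbb P_u(\|u\|>a)\le e^{-n(a-1/4)^2/(4K)}\le e^{-na/(32K)} .
$$
Hence $\mathbb E_uw^2\le6$, and $\mathbb E_u\|u\|^kw(u)\lesssim\nu^k$ for $k=2,3$. It follows that
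$$
H_t(\delta,\Omega)=F_t+\mathcal T_t[\delta]+O(n\nu^2),\qquad \mathbb E_u\nabla A_t=F_t\delta+\tfrac12\mathcal T_t[\delta\delta^\top+\Omega^{-1}]+O(n\nu^3).
$$
These two expansions imply (C.1).

**Step 2: localization.** Let $D=2K(K+C_0+1)$. We show by induction on $t$ that $(\delta_t,\Omega_t)$ lies in the compact convex set
$$
\mathcal K_t=\Big\{(\delta,\Omega):\ \|\delta\|\le D\rho_t,\quad \frac n{2K}I\preceq\Omega-\Omega_{t-1}\preceq2KnI\Big\}.
$$
Assume this for all earlier times. On $\mathcal K_t$ we have $\Omega\succeq N_tI/(2K)$ and $\nu^2\le(D^2+2K)\rho_t^2$, which is small by (2.4) and (B3). Consider the continuous map
$$
\Omega'=\Omega_{t-1}+H_t(\delta,\Omega),\qquad \delta'=(\Omega')^{-1}\{\Omega_0\delta_0+W_t+R_{t-1}+r_t(\delta,\Omega)\}.
$$
By (C.1), $\Omega'$ satisfies the constraint in $\mathcal K_t$. By (C.1) and (2.4),
$$
\|R_{t-1}+r_t(\delta,\Omega)\|\le Cp_t\ell_t=CN_t\rho_t\cdot\rho_t\ell_t\le N_t\rho_t .
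$$
The last inequality uses $\rho_t\ell_t\le2\sqrt{p_1/n}$ and (B3). Together with (B2) and Lemma 4, this gives $\|\delta'\|\le D\rho_t$.

Brouwer's theorem provides a fixed point in $\mathcal K_t$. It solves (2.1), so it equals $(\delta_t,\Omega_t)$ by Lemma 1. This completes the induction. We have also shown that $\|R_t\|\lesssim p_t\ell_t$. Moreover, by (C.1), (B2) and (2.4),
$$
\|\Omega_t-G_t\|\le\|\Omega_0\|+C\sum_{s\le t}n\rho_s\lesssim N_t\rho_t .
$$

**Step 3: expansion of $R_t$.** By (2.2),
$$
\delta_t-z_t=G_t^{-1}\{(G_t-\Omega_t)\delta_t+\Omega_0\delta_0+R_t\}. \tag{C.2}
$$
Therefore
$$
\|\delta_t-z_t\|\lesssim\rho_t(\rho_t\ell_t+t^{-1/2})\lesssim\rho_t\,\ell_t^{3/2}t^{-1/2}.
$$
Also $\|\Omega_t^{-1}-G_t^{-1}\|_*\lesssim p\rho_t/N_t\le\rho_t^3$. Inserting these bounds in (C.1) gives
$$
\big\|r_t-\tfrac12\mathcal T_t[z_tz_t^\top-G_t^{-1}]\big\|\lesssim n\rho_t^2\,\ell_t^{3/2}t^{-1/2}\le p_1\ell_t^{5/2}t^{-3/2}.
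$$
The sum over $t$ of the right-hand side is $O(p_1)$. ∎

## Appendix D. Proofs for Sections 6 and 7

**Proof of Lemma 6.** We may assume that $\sqrt N\rho^2$ is smaller than a constant $c(K)$, since otherwise there is nothing to prove. Then $\rho\le c(K)$, because $\sqrt N\rho\ge1$. Let $\eta=1/(4K^2)$ and $B=\{\|u\|\le\eta\}$, and assume $\rho\le\eta/(4K^2)$. On $B$ we have $\nabla^2f\succeq NI/(2K)$.

Let $q$ be the normal density in the statement. Then $\mathbb E_q\|u\|^4\lesssim\rho^4$, so $q(B^c)\lesssim\rho^2$.

To bound $\pi(B^c)$, note that convexity gives
$$
\langle u,\nabla f(u)\rangle\ge\frac N{2K}\|u\|\,(\|u\|\wedge\eta)-KN\rho\|u\| .
$$
The right-hand side is at least $N\eta^2/(4K)$ outside $B$ and at least $-K^3N\rho^2$ on $B$. Integration by parts gives $\mathbb E_\pi\langle u,\nabla f(u)\rangle=p\le N\rho^2$. Hence $\pi(B^c)\lesssim\rho^2$.

Let $q_B$ and $\pi_B$ be the laws conditioned on $B$. A density on a convex set whose negative logarithm has Hessian at least $\lambda I$ satisfies the logarithmic Sobolev inequality
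$$
\mathrm{KL}(q_B;\pi_B)\le(2\lambda)^{-1}\,\mathbb E_{q_B}\|\nabla\log(q/\pi)\|^2
$$
(Bobkov and Ledoux, 2000). Here $\lambda=N/(2K)$, and on $B$,
$$
\|\nabla\log(q/\pi)(u)\|=\|\nabla f(u)-\nabla f(0)-\Omega u\|\le KN(\rho+\|u\|)\|u\| .
$$
Thus $\mathrm{KL}(q_B;\pi_B)\lesssim N\rho^4$. Pinsker's inequality and the two tail bounds complete the proof. ∎

**Proof of Theorem 7.** On $\mathcal E$, Proposition 5, (B1) and (B2) verify the hypotheses of Lemma 6 for $f_t$, with $\rho=\rho_t$ and a larger constant $K$. So (6.1) gives
$$
\mathrm{TV}_t\lesssim(p_t+\|Q_t\|)/\sqrt{N_t}.
$$
Lemma 4 now yields (7.1), and Lemma 3 yields (7.2).

For the last assertion, note that $\langle u,\sum_{s\le t}\nabla A_s(u)-W_t\rangle>0$ on a sphere of radius $C\rho_t$. Hence $\hat u=\widehat\theta_t-\theta_0$ exists, is unique, and satisfies $\|\hat u\|\lesssim\rho_t$. The score equation then gives $\|W_t-G_t\hat u\|\lesssim p_t$.

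Apply Lemma 6 to $f(u)=\frac12(u-\hat u)^\top G_t(u-\hat u)$ with $\Omega=\Omega_t$. It shows that $\mathcal N(\hat u,G_t^{-1})$ is within $O(p_t/\sqrt{N_t})$ of $\mathcal N(\Omega_t^{-1}G_t\hat u,\Omega_t^{-1})$. The latter law is within $C\|\Omega_t\delta_t-G_t\hat u\|/\sqrt{N_t}$ of $\mathcal N(\delta_t,\Omega_t^{-1})$. Finally, $\Omega_t\delta_t-G_t\hat u=\Omega_0\delta_0+R_t+(W_t-G_t\hat u)$. ∎

**Proof of Corollary 8.** Take $x=\log n\vee\log T$, so that $p_*\le p_t\le3p_*$ for $t\le T$. Condition (S) of LCC gives $n\ge Cp_*^2$ for a large $C$, and hence (B3). Their (P) gives $\|\Omega_0\|\lesssim p_*$ and $\|\Omega_0^{1/2}\delta_0\|\lesssim\sqrt n$, and hence (B2).

Their (A2) consists of the local bounds in (B1) together with
$$
\|\nabla^3A_t(u)\|\le K_{\max}\,nT\,e^{8p}\exp\{(\sqrt p+\sqrt{2\log(nT)}-3)(\|u\|-1/2)\}\qquad\text{for }\|u\|>1/2 .
$$
Under (S), the right-hand side is at most $\exp\{n\|u\|/(128K)\}$. So (7.1) applies. ∎

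**Proof of Theorem 9.** (a) By Lemma 3, $\|M_t\|\ge c_1\kappa\sqrt{\log t}$ with probability at least $c_1=c_1(K)$. Choose $x_0$ so that $e^{-x_0}\le c_1/4$. By Proposition 5, Lemma 3 and Markov's inequality, outside probability $c_1/2$ we have (6.1) with $\rho=\rho_t$, together with $\Omega_t\asymp N_tI$ and $\|R_t-M_t\|\lesssim p_t$. On that event, the properties of $\Psi$ give
$$
\mathrm{TV}_t\ge c\big(1\wedge\|M_t\|/\sqrt{N_t}\big)-Cp_t/\sqrt{N_t}. \tag{D.1}
$$
This proves (a).

(b) In this part all constants are universal. There is a symmetric tensor $\mathcal S$ with $\|\mathcal S\|\le1$ and $\|\mathcal S\|_F\ge cp$. Indeed, a symmetrized standard Gaussian tensor has Frobenius norm of order $p^{3/2}$ and, by a net argument, operator norm $O(\sqrt p)$, with positive probability.

Let $\chi$ be a smooth function equal to $1$ near $0$ and to $0$ on $[1,\infty)$. Put
$$
U(y)=\tfrac12\|y\|^2+\gamma\,\langle\mathcal S,y^{\otimes3}\rangle\,\chi(\|y\|^2).
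$$
For a small universal $\gamma>0$ we have $\frac12I\preceq\nabla^2U\preceq2I$, and the derivatives of $U$ of orders $3$ to $6$ are bounded in operator norm. Its Legendre transform $U^*$ therefore satisfies $\frac12I\preceq\nabla^2U^*\preceq2I$ and has bounded derivatives of orders $3$ to $5$. Also $\nabla^3U^*(0)=-6\gamma\mathcal S$.

Let each mini-batch contain one observation with density $\exp\{n\langle\theta,y\rangle-nU(y)-\Lambda(\theta)\}$, and $n-1$ observations whose law does not depend on $\theta$. Take $\theta_0=0$ and $\Pi_0=\mathcal N(0,I)$. Then (B0) and (B2) hold, and $\nabla^kA_t=\nabla^k\Lambda$ for $k\ge2$.

Substituting $y=\nabla U^*(\theta)+z/\sqrt n$ gives
$$
\Lambda(\theta)=nU^*(\theta)-\frac p2\log n+\log\int e^{-V_\theta(z)}dz,
$$
$$
V_\theta(z)=\int_0^1(1-s)\,z^\top\nabla^2U\big(\nabla U^*(\theta)+sz/\sqrt n\big)z\,ds .
$$
The $\theta$-derivatives of $V_\theta(z)$ of orders $1$ to $4$ have operator norm $O(\|z\|^2)$. The function $V_\theta$ is $\frac12$-strongly convex with minimum at $0$, so $\|z\|^{2j}$ has mean $O(p^j)$ under the density proportional to $e^{-V_\theta}$, for $j\le4$. Differentiating under the integral gives
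$$
\sup_\theta\|\nabla^k\Lambda(\theta)-n\nabla^kU^*(\theta)\|\lesssim p^4,\qquad k=2,3,4 .
$$
For $n\ge Cp^4$, it follows that (B1) and (B3) hold with a universal $K$, and that $\kappa\ge6\gamma\|\mathcal S\|_F-Cp^5/n\gtrsim p$. Moreover, $\kappa\sqrt{\log t/(nt)}\le1$, and $p_t/(p\sqrt{\log t})\to0$ as $t\to\infty$ uniformly in $p$. So (b) follows from (a). ∎

## Appendix E. Logistic regression with sub-Gaussian design

In this appendix only, put
$$
m_t=p+N_t,\qquad \rho_t=(p/m_t)^{1/2},\qquad \sigma_t=(m_1/m_t)^{1/2}.
$$
Thus $\rho_t=\rho_1\sigma_t$, and $m_{t-1}\ge m_t/2$ for $t\ge2$. Let $\mathbf X_t$ be the design matrix of the $t$-th mini-batch, and let $\mathbb E_{t-1}$ denote expectation given the first $t-1$ mini-batches.

For $i\in I_t$, with $Z\sim\mathcal N(0,1)$, define
$$
a_i=X_i^\top\theta_0,\qquad d_i=X_i^\top\delta_t,\qquad v_i=X_i^\top\Omega_t^{-1}X_i,\qquad \zeta_i=a_i+d_i+\sqrt{v_i}\,Z,
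$$
$$
h_i=\mathbb E_Zb''(\zeta_i),\qquad \gamma_i=Y_i-\mathbb E_Zb'(\zeta_i),\qquad \varrho_i=h_id_i-\mathbb E_Zb'(\zeta_i)+b'(a_i).
$$
With sums over $i\in I_t$, Lemma 1 gives
$$
H_t=\sum h_iX_iX_i^\top,\qquad r_t=\sum\varrho_iX_i,\qquad \Delta_t:=\mu_t-\mu_{t-1}=\Omega_{t-1}^{-1}\sum\gamma_iX_i .
$$
We have $|\gamma_i|\le1$ and $0\le h_i\le1/4$. All derivatives of $b$ are bounded, so Taylor's theorem gives
$$
|h_i-b''(a_i)|\lesssim|d_i|+v_i,\qquad |\varrho_i|\lesssim d_i^2+v_i,\qquad \big|\varrho_i-\tfrac12b'''(a_i)(d_i^2-v_i)\big|\lesssim|d_i|^3+v_i^{3/2}. \tag{E.1}
$$

Let $\mathcal L(\theta)=\mathbb E\{b(X_1^\top\theta)-b(a_1)-b'(a_1)X_1^\top(\theta-\theta_0)\}$. Its Hessian is bounded above everywhere. It is bounded below on each bounded set, since the event that $|X_1^\top\theta|$ is large contributes little to $\mathbb E(X_1^\top v)^2$. In particular, $F_t\equiv F\asymp nI$. Also $\mathcal T_t\equiv\mathcal T=n\,\mathbb E\,b'''(a_1)X_1^{\otimes3}$, and $\operatorname{Cov}(\xi_t)=F$.

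### E.1 Technical lemmas

We use two standard consequences of Bernstein's inequality and a net argument (Vershynin, 2018, Chapters 2 and 4). Each holds with probability at least $1-e^{-y}$ for $y\ge p$. First, a sum of $m$ independent centered uniformly sub-Gaussian vectors has norm $O(\sqrt{my})$. Second, for a fixed function $g$ with values in $[0,1]$,
$$
\Big\|\sum_{i\le m}\big\{g(X_i)X_iX_i^\top-\mathbb E\,g(X_i)X_iX_i^\top\big\}\Big\|\lesssim\sqrt{my}+y. \tag{E.2}
$$
The next lemma allows weights that depend on the data in an arbitrary way.

**Lemma 10.** *Let $y\ge p$. With probability at least $1-e^{-y}$, simultaneously for all $\alpha\in[-1,1]^m$,*
$$
\Big\|\sum_{i\le m}\alpha_iX_iX_i^\top\Big\|\lesssim y+\sqrt m\,\|\alpha\| .
$$
*Consequently, the left-hand side is at most $\Xi\,(p+\sqrt m\|\alpha\|)$ for a random variable $\Xi$ whose moments of each order are bounded. In particular, $\|\mathbf X_t\|^2/m_1$ has bounded moments of each order.*

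**Proof.** Fix a unit vector $v$. Put $U_i=(X_i^\top v)^2$, $L=m/y$ and $\psi_i=U_i\wedge(U_i^2/L)$. For $c=1/(2K^2)$,
$$
\mathbb Ee^{c\psi_i}\le1+c\,\mathbb E(U_i^2e^{cU_i})/L\le1+C/L .
$$
By Chernoff's bound, with probability at least $1-e^{-y}$ we have $\sum_i\psi_i\lesssim y$ for all $v$ in a $1/4$-net of size at most $9^p$. Separating the terms with $U_i>L$ gives
$$
\sum_i|\alpha_i|U_i\le\sum_i\psi_i+\|\alpha\|\Big(L\sum_i\psi_i\Big)^{1/2}\lesssim y+\sqrt m\,\|\alpha\| .
$$
The operator norm is at most twice the maximum over the net. The moment bounds follow by integrating the tail. ∎

**Lemma 11.** *Let $\mu_t^{(i)}$ be the mean obtained at step $t$ when observation $i\in I_t$ is omitted. If $\Omega_{t-1}\succeq\lambda I$, then $\|\mu_t-\mu_t^{(i)}\|\le2\|X_i\|/\lambda$.*

**Proof.** With or without observation $i$, the objective (A.1) is $\lambda$-strongly convex in $(\delta,B)$ for the Euclidean norm. The contribution of observation $i$ is $2\|X_i\|$-Lipschitz, because $|b'-Y_i|\le1$. Adding the two strong convexity inequalities at the two minimizers shows that their distance $a$ satisfies $\lambda a^2\le2\|X_i\|a$. ∎

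### E.2 Proof of Theorem 2

For (a), we have
$$
\kappa^2=\mathbb E\,b'''(a_1)b'''(a_2)(X_1^\top X_2)^3\lesssim\mathbb E\|X_2\|^3\lesssim p^{3/2}.
$$
For Gaussian design, rotate so that $\theta_0$ lies on the first axis. Then only the entries of $\mathcal T/n$ indexed by permutations of $(1,k,k)$ can be nonzero. There are at most $3p$ of them, and each is bounded.

We turn to (b) and (c). Constants may now also depend on $\varepsilon$. We discard a bounded number of events of probability at most $\varepsilon$, and rescale $\varepsilon$ at the end.

**Step 1: the first mini-batch.** We show that, outside probability $\varepsilon$,
$$
\Omega_1\asymp m_1I,\qquad \|\delta_1\|\lesssim\rho_1,\qquad \|r_1\|\lesssim p,\qquad \|H_1-F\|\lesssim m_1\rho_1. \tag{E.3}
$$
Work on the event where Lemma 10 and (E.2) with $g(X)=b''(X^\top\theta_0)$ hold for $y=Cp$, where $\|\xi_1\|\lesssim\sqrt{np}$, and where $\sum_{i\le n}\|X_i\|^4\lesssim np^2$.

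Consider any $(\delta,\Omega)$ with $\Omega\succeq\lambda I$, and define $d_i,v_i,h_i,\varrho_i$ from this pair. Then $\|(d_i)\|\lesssim\sqrt{m_1}\|\delta\|$ and $\|(v_i)\|\lesssim\sqrt n\,p/\lambda$. Also $\varrho_i=\alpha_id_i+O(v_i)$, where
$$
\alpha_i=h_i-\int_0^1b''(a_i+sd_i)\,ds,\qquad |\alpha_i|\lesssim1\wedge(|d_i|+v_i).
$$
Lemma 10 therefore gives
$$
\|H_1(\delta,\Omega)-F\|\lesssim m_1(\rho_1+\|\delta\|+p/\lambda),\qquad \|r_1(\delta,\Omega)\|\lesssim\{p+m_1(\|\delta\|+p/\lambda)\}\|\delta\|+m_1p/\lambda. \tag{E.4}
$$

Suppose first that $n>C_1p$ for a large constant $C_1$. Consider the map of Appendix C, Step 2, on the set
$$
\{\|\delta\|\le D\rho_1,\quad F/2\preceq\Omega-\Omega_0\preceq2F\}.
$$
By (E.4) with $\lambda\asymp n$,
$$
\|H_1(\delta,\Omega)-F\|\le C(1+D)n\rho_1,\qquad \|\delta'\|\le C\rho_1+C(1+D)^2\rho_1^2,
$$
where the second bound holds once the first is smaller than $\lambda_{\min}(F)/2$. Choose $D$ large and then $C_1$ large. The map preserves the set, so Brouwer's theorem, Lemma 1 and (E.4) give (E.3).

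If $n\le C_1p$, then $m_1\asymp p$, $\rho_1\asymp1$ and $\Omega_1\asymp pI$. Also $\|\Delta_1\|\le K\sqrt n\,\|\mathbf X_1\|/p\lesssim1$. So (E.3) again follows from (E.4).

**Step 2: global stability.** We show that, outside a further probability $O(\varepsilon)$,
$$
\Omega_t\asymp m_tI,\qquad \|\delta_t\|\lesssim1\qquad\text{for all }t\ge1. \tag{E.5}
$$
Let $V_t=\delta_t^\top\Omega_t\delta_t$. Substituting $\delta_{t-1}=\delta_t-\Delta_t$ and dropping a nonnegative term gives
$$
V_t\le V_{t-1}+\sum_{i\in I_t}(2\gamma_id_i+h_id_i^2).
$$
For all real $s$ and $Y\in\{0,1\}$,
$$
b''(s)s^2\le1,\qquad (Y-b'(s))s\le1-\tfrac12\{(1-2Y)s\}_+ .
$$
Put $\omega_i=\{(1-2Y_i)X_i^\top\mu_{t-1}\}_+$ for $i\in I_t$. Using $d_i=\zeta_i-a_i-\sqrt{v_i}Z$ and Jensen's inequality, we obtain
$$
h_id_i^2\le3+a_i^2+v_i,\qquad 2\gamma_id_i\le2-\omega_i+|X_i^\top\Delta_t|+2|a_i|+2\sqrt{v_i}.
$$
For $t\ge2$ we have $\Omega_{t-1}\succeq\Omega_1\gtrsim m_1I$. Hence
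$$
\sum_{i\in I_t}\big(1+a_i^2+v_i+|X_i^\top\Delta_t|\big)\lesssim U_t:=\sum_{i\in I_t}\Big(1+a_i^2+\frac{\|X_i\|^2}{m_1}\Big)+\frac{n\|\mathbf X_t\|^2}{m_1}.
$$
The $U_t$ are i.i.d. and nonnegative, with mean $O(n)$. By the maximal inequality for averages, $\sum_{s\le t}U_s\lesssim N_t$ for all $t$, outside probability $\varepsilon$. Since $V_1\lesssim p$, it follows that
$$
V_t+\sum_{n<i\le N_t}\omega_i\lesssim m_t. \tag{E.6}
$$

Fix a small $\eta=\eta(K)$, and consider $t$ with $m_t\ge C_2m_1$, where $C_2$ is large and is chosen last. Then $m_t\le2N_t$. Call an index $i\in I_s$, with $s\le t$, *bad* if $s=1$, or $|X_i^\top\mu_s|>2L$, or $v_i>L$. We claim that at most $\eta N_t$ indices are bad when $L$ is large.

The first mini-batch contributes $n\le2N_t/C_2$ indices. By the bound on $\sum_sU_s$, at most $CN_t/L$ other indices have $v_i>L$ or $|X_i^\top\Delta_s|>L$. At most $CN_t/L'^2$ other indices have $|a_i|>L'$. It remains to count the indices $i>n$ with
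$$
e_i:=\mathbf 1\{|X_i^\top\mu_{s-1}|>L,\ |a_i|\le L'\}=1 .
$$
Given $X_i$ and the earlier observations, such an index has $\omega_i>L$ with probability at least $q=(1+e^{L'})^{-1}$. Apply Azuma's inequality and a union bound over $N_t\ge C_2/2$. Outside probability $\varepsilon$, for all $t$ under consideration,
$$
q\sum_{n<i\le N_t}e_i\le\#\{n<i\le N_t:\omega_i>L\}+q\eta N_t/4\le CN_t/L+q\eta N_t/4 .
$$
The last inequality uses (E.6). Choosing $L'$, then $L$, then $C_2$ proves the claim.

Now apply Lemma 10 and (E.2), with $g=1$, $m=N_t$ and $y=\eta N_t\ge p$. The failure probabilities sum over $t$ to at most $\varepsilon$ when $C_2$ is large. Taking $\alpha$ to be the indicator of the bad indices gives
$$
\sum_{i\le N_t,\ i\text{ not bad}}X_iX_i^\top\succeq\big(K^{-1}-C(K)\sqrt\eta\big)N_tI\succeq\frac{N_t}{2K}I,\qquad \sum_{i\le N_t}X_iX_i^\top\preceq CN_tI .
$$
Every index that is not bad has $h_i\ge c(L)>0$. Hence $\Omega_t\asymp m_tI$ when $m_t\ge C_2m_1$. For smaller $t$, the same follows from (E.3) and the monotonicity of $\Omega_t$. Finally, (E.6) gives $\|\delta_t\|\lesssim1$.

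**Step 3: a polynomial rate.** Let $\tau_0$ be the first time at which (E.3) or (E.5) fails, with the constants just obtained. Work on $\{\tau_0\ge t\}$ with $t\ge2$, where $v_i\lesssim\|X_i\|^2/m_t$. Put
$$
\Gamma_t=\sum_{i\in I_t}\{Y_i-b'(X_i^\top\mu_{t-1})\}X_i .
$$
It has conditional mean $-n\nabla\mathcal L(\mu_{t-1})$, and its fluctuation is of order $\sqrt{np}$ in every $L^q$.

The map $s\mapsto\mathbb E_Zb'(s+\sqrt{v_i}Z)$ is increasing and within $O(v_i)$ of $b'$. Hence
$$
\Delta_t^\top\Omega_{t-1}\Delta_t\le\|\Delta_t\|\big(\|\Gamma_t\|+C\|\mathbf X_t\|\,\|(v_i)\|\big).
$$
For every $q$, this gives
$$
(\mathbb E_{t-1}\|\Delta_t\|^q)^{1/q}\le C_q\,\big(n\|\delta_{t-1}\|+\sqrt{np}\big)/m_t. \tag{E.7}
$$
Next, $|\gamma_i-Y_i+b'(X_i^\top\mu_{t-1})|\lesssim|X_i^\top\Delta_t|+v_i$. Therefore, by Hölder's inequality and (E.7),
$$
\begin{aligned}
\|\mathbb E_{t-1}\Omega_{t-1}\Delta_t+n\nabla\mathcal L(\mu_{t-1})\|
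&\lesssim\sup_{\|u\|=1}\mathbb E_{t-1}\|\mathbf X_tu\|\big(\|\mathbf X_t\|\|\Delta_t\|+\|(v_i)\|\big)\\
&\lesssim\frac{n\,(m_1\|\delta_{t-1}\|+\sqrt{pm_1})}{m_t}.
\end{aligned}
$$
At $\mu_{t-1}$ we have $\mathcal L\asymp\|\nabla\mathcal L\|^2\asymp\|\delta_{t-1}\|^2$. A second-order expansion of $\mathcal L$ now gives, for some $c\in(0,1]$,
$$
\mathbb E_{t-1}\mathcal L(\mu_t)\le\Big(1-\frac{cn}{m_t}+\frac{Cnm_1}{m_t^2}\Big)\mathcal L(\mu_{t-1})+\frac{Cnp}{m_t^2}.
$$
Set $\beta=c/2$ and $P_t=\rho_1^{-2}\sigma_t^{-2\beta}\mathcal L(\mu_t)$. Since $(m_t/m_{t-1})^\beta\le1+cn/m_t$,
$$
\mathbb E_{t-1}P_t\le(1+Cnm_1m_t^{-2})P_{t-1}+Cn\,m_1^{1-\beta}m_t^{\beta-2}.
$$
Both $nm_1m_t^{-2}$ and $nm_1^{1-\beta}m_t^{\beta-2}$ have bounded sums over $t\ge2$, and $P_1\lesssim1$ on $\{\tau_0>1\}$. Divide the stopped process by the product of the multiplicative factors, and add the tail sum of the additive terms. The result is a nonnegative supermartingale. By Ville's inequality, outside a further probability $\varepsilon$,
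$$
\|\delta_t\|\lesssim\rho_1\sigma_t^\beta\qquad\text{for all }t\ge1. \tag{E.8}
$$

**Step 4: the parametric rate.** Let $\tau$ be the first time at which (E.3), (E.5) or (E.8) fails. Then $\mathbb P(\tau<\infty)$ is at most a universal multiple of $\varepsilon$. For quantities indexed by $t\ge2$ or by $i\in I_t$, write $U=\mathcal O(a_t)$ if
$$
\|U\mathbf 1\{\tau\ge t\}\|_{L^q}\le C_q\,a_t\qquad\text{for every }q .
$$
This notation respects sums and products. We have $v_i=\mathcal O(\rho_t^2)$ and $W_t=\mathcal O(m_t\rho_t)$. Two further rules will be used.

*Rule 1.* Let $z$ depend only on the first $t-1$ mini-batches. If $\mu_t-z=\mathcal O(a_t)$, then $X_i^\top(\mu_t-z)=\mathcal O(a_t+\rho_t^2)$. This follows from Lemma 11, because $X_i$ is sub-Gaussian and independent of $(\mu_t^{(i)},z,\mathbf 1\{\tau\ge t\})$.

*Rule 2.* If scalars satisfy $\alpha_i=\mathcal O(\sigma_t^\lambda)$ for $i\in I_t$, then
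$$
\sum_{n<i\le N_t}\alpha_iX_i=\begin{cases}\mathcal O(m_t\sigma_t^\lambda)&\text{if }0\le\lambda<2,\\ \mathcal O(m_1)&\text{if }\lambda>2.\end{cases}
$$
To see this, group the mini-batches into blocks $\{s:2^km_1\le m_s<2^{k+1}m_1\}$. Block $k$ has at most $2^{k+1}m_1$ observations, so its design matrix has norm $\mathcal O(\sqrt{2^km_1})$ by Lemma 10. Its weight vector has norm $\mathcal O(\sqrt{2^km_1}\,2^{-k\lambda/2})$. Multiply these two bounds and sum over $k$.

By (E.7) and (E.8), $\delta_t=\mathcal O(\rho_1\sigma_t^\beta)$. Suppose that $\delta_t=\mathcal O(\rho_1\sigma_t^\lambda)$ for some $\lambda\in(0,1]$. Rule 1 and (E.1) give $\varrho_i=\mathcal O(\rho_1^2\sigma_t^{2\lambda})$. Rule 2 and (E.3) then give $R_t=\mathcal O(m_t\rho_1^2\sigma_t^{(2\lambda)\wedge(3/2)})$. By (2.2), $\delta_t=\mathcal O(\rho_1\sigma_t^{(2\lambda)\wedge1})$. After finitely many repetitions,
$$
\delta_t=\mathcal O(\rho_t),\qquad d_i=\mathcal O(\rho_t),\qquad R_t=\mathcal O(m_t\rho_1^2\sigma_t^{3/2}). \tag{E.9}
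$$
Now apply Lemma 10 on each block, with the weights $h_i-b''(a_i)=\mathcal O(\rho_t)$. Block $k$ contributes $\mathcal O(p+2^{k/2}m_1\rho_1)$, and $p\le m_1\rho_1$. Together with (E.2) and (E.3), this gives
$$
\Omega_t-G_t=\mathcal O(m_t\rho_t). \tag{E.10}
$$

**Step 5: expansion of $R_t$.** Let $t_0=\lceil p/n\rceil$. Then $m_{t_0}\le2m_1$, so $R_{t_0}$ is of order $p$ by (E.3) and (E.9).

Let $t>t_0$, so that $N_{t-1}\asymp m_t$. By (C.2), (E.9) and (E.10), $\delta_t-z_t=\mathcal O(\rho_1\sigma_t^{3/2})$. Also
$$
z_t-z_{t-1}=G_t^{-1}(\xi_t-Fz_{t-1})=\mathcal O(\rho_1\sigma_t^2).
$$
Rule 1 and (E.10) therefore give
$$
d_i-X_i^\top z_{t-1}=\mathcal O(\rho_1\sigma_t^{3/2}),\qquad v_i-X_i^\top G_{t-1}^{-1}X_i=\mathcal O(\rho_1^2\sigma_t^3).
$$
Put $S_t=z_tz_t^\top-G_t^{-1}$. By (E.1),
$$
\varrho_i=\tfrac12b'''(a_i)\,X_i^\top S_{t-1}X_i+\mathcal O(\rho_1^2\sigma_t^{5/2}).
$$
By Rule 2, the remainders contribute $\mathcal O(m_1\rho_1^2)=\mathcal O(p)$ to $R_t$.

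The main term $\frac12\sum_{i\in I_t}b'''(a_i)(X_i^\top S_{t-1}X_i)X_i$ has conditional mean $\frac12\mathcal T[S_{t-1}]=Q_{t-1}-Q_{t-2}$. After subtracting this mean, we obtain martingale differences with second moments $O(np\rho_t^4)$. These second moments sum over $t$ to $O(p^2)$.

By Lemma 3 and part (a), $\|Q_{t_0-1}\|_{L^2}+\|M_{t_0}\|_{L^2}\lesssim p+\kappa\sqrt{\log p}\lesssim p$. Also $\|Q_t-Q_{t-1}\|_{L^2}\lesssim p$. A further application of Lemma 3 gives
$$
\|(R_t-M_t)\mathbf 1\{\tau=\infty\}\|_{L^2}\lesssim p\qquad\text{for all }t\ge t_0. \tag{E.11}
$$

**Step 6: conclusion.** If $t<t_0$, then $p/\sqrt{N_t}\ge1$, and both (b) and (c) are trivial. So let $t\ge t_0$. By Lemma 10 and (E.2), outside probability $\varepsilon$ and for all $u$,
$$
\Big\|\sum_{s\le t}\nabla^2A_s(u)-G_t\Big\|\lesssim\sqrt{pN_t}+N_t\|u\| .
$$
By (E.3), (E.10), (E.11) and Markov's inequality, outside probability $O(\varepsilon)$ we also have
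$$
\Omega_t\asymp N_tI,\qquad \|\Omega_t-G_t\|\vee\|W_t+\Omega_0\delta_0\|\lesssim\sqrt{pN_t},\qquad \|R_t-M_t\|\lesssim p .
$$
Thus Lemma 6 applies to $f_t$ with $\rho^2=p/N_t$. By (6.1),
$$
\big|\mathrm{TV}_t-\Psi(\|\Omega_t^{-1/2}M_t\|)\big|\lesssim p/\sqrt{N_t}.
$$
Part (b) follows from $\|M_t\|_{L^4}\lesssim\kappa\sqrt{\log t}$ and Markov's inequality. For (c), choose $\varepsilon=\varepsilon(K)$ so that the total discarded probability is at most half of the probability in the last claim of Lemma 3. Then (D.1) holds with $p$ in place of $p_t$ on the remaining event, and (c) follows. ∎
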